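# A zero–one law for metric pair correlations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aistleitner, Lachmann and Technau asked whether the set of $\alpha\in[0,1]$ for which $(a_n\alpha)_n$ has Poissonian pair correlations must have measure zero or one, when $(a_n)_n$ is an increasing sequence of integers. We prove this for two classes of sequences, both of which meet the range where the additive energy does not determine the metric behaviour. The first consists of the sequences with $a_n\le n(\log n)^C$ which have few very popular differences. The second has no growth restriction, and consists of the sequences without a dense subset of small doubling. The question for arbitrary integer sequences remains open. For real sequences we show that there is no zero–one law: every measurable set which is closed under division by integers is, up to a null set, the set of Poissonian dilations of an increasing sequence.

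## 1. Introduction

Let $(a_n)_n$ be a strictly increasing sequence of positive integers, and let $A_N=\{a_1,\dots,a_N\}$. For $s\ge0$ put
$$R(s,N,\alpha)=\frac1N\#\{1\le i\ne j\le N:\ \|(a_i-a_j)\alpha\|\le s/N\},$$
where $\|\cdot\|$ is the distance to the nearest integer. We call $\alpha$ *Poissonian* if $R(s,N,\alpha)\to2s$ for every $s\geq0$. We write $\mathcal P$ for the set of Poissonian $\alpha\in[0,1]$, and $\lambda$ for Lebesgue measure. The study of $\mathcal P$ is motivated by the conjecture of Berry and Tabor [6] on the spectra of integrable systems. It began with the theorem of Rudnick and Sarnak [15] that $\lambda(\mathcal P)=1$ for $a_n=n^d$, $d\ge2$.

Let $r_N(d)$ be the number of pairs $(a,a')\in A_N^2$ with $a-a'=d$. Since the work of Aistleitner, Larcher and Lewko [4], general results on $\lambda(\mathcal P)$ have been stated in terms of the additive energy $E(A_N)=\sum_dr_N(d)^2$.

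- If $E(A_N)\ll N^3/(\log N)^C$ for a sufficiently large constant $C$, then $\lambda(\mathcal P)=1$. This is due to Bloom and Walker [8]; an explicit constant is given in [5].
- If $E(A_N)\ne o(N^3)$, then $\mathcal P$ is empty, by a theorem of Larcher and Stockinger [14].
- In between, the energy does not decide. Walker [17] proved that $\lambda(\mathcal P)=0$ for the primes. Aistleitner, Lachmann and Technau [3] constructed a sequence of larger energy with $\lambda(\mathcal P)=1$. See also [7, 13].

In metric Diophantine approximation, the zero–one laws of Cassels [10] and Gallagher [12] apply even when one cannot tell which alternative holds. The authors of [3] expected the same for pair correlations, and pointed out that it is unknown.

> Is $\lambda(\mathcal P)$ always equal to $0$ or $1$?

(The zero–one laws of Borda [9] concern a different situation, in which $\alpha$ is fixed and the sequence is random.) Our main result gives a positive answer for dense sequences, under a mild condition on their differences.

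**Theorem 1.** *Let $C,c>0$. Assume that $a_N\le N(\log N)^C$ and*
$$\#\Big\{d\in\mathbb Z:\ r_N(d)>\frac N{(\log N)^c}\Big\}\le N^{1-c}\tag{1}$$
*for all sufficiently large $N$. Then $\lambda(\mathcal P)\in\{0,1\}$.*

Here $c$ may be arbitrarily small. The theorem covers, for instance, every sequence of primes with $a_n\le n(\log n)^{2-\varepsilon}$, because the upper bound sieve gives $r_N(d)\ll a_N\log\log a_N/(\log a_N)^2$ for $d\neq0$. It also covers the random sets near the critical density studied by Bloom, Chow, Gafni and Walker [7], among which both alternatives occur.

The second result allows arbitrary growth and arbitrarily popular differences.

**Theorem 2.** *Assume that for every $\delta>0$ and all sufficiently large $N$, every set $B\subseteq A_N$ with $\#B\ge\delta N$ satisfies*
$$\#(B-B)\ge N\exp\big((\log N)^{2/3}\big).$$
*Then $\lambda(\mathcal P)\in\{0,1\}$.*

This applies to every sequence which is obtained from one of energy $O(N^{3-\varepsilon})$ by inserting a subsequence of density zero. The example in [3] is of this kind. The ratio $E(A_N)/N^3$ can tend to zero arbitrarily slowly in this class.

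The metric theory has also been developed for real sequences, see [2]. In that generality the answer is negative.

**Theorem 3.** *Let $P\subseteq(0,\infty)$ be a measurable set such that $P/q\subseteq P$ for every integer $q\ge1$. Then there is a strictly increasing sequence of reals $a_n\to\infty$ whose set of Poissonian $\alpha>0$ coincides with $P$ up to a null set. Moreover, $(a_n\alpha)_n$ is equidistributed mod $1$ for almost all $\alpha>0$.*

For example, one can take $P=(0,1)\cup P'$ with any measurable $P'\subseteq[1,2)$. The sequences in Theorem 3 have very small gaps, so the theorem says nothing about well-spaced real sequences.

We do not settle the question for all integer sequences. By Theorem 2, a counterexample must have dense subsets of doubling $N^{o(1)}$ for infinitely many $N$. If it also satisfies $a_n\le n(\log n)^C$, then by Theorem 1 it must, for infinitely many $N$, have $N^{1-o(1)}$ differences with $N/(\log N)^{o(1)}$ representations each. The model case which escapes our method is a union of about $\log N$ translates of one generalised arithmetic progression.

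## 2. Preliminaries

### 2.1. Basic tools

**Notation.** We write $e(x)=e^{2\pi ix}$ and $L=\log N$, and always assume that $N$ is large. Implied constants may depend on $C$, $c$ and $s$. For $s>0$ put
$$f_s(x)=\max\{1-|x|/s,0\},\qquad \widehat f_s(\xi)=s\Big(\frac{\sin\pi s\xi}{\pi s\xi}\Big)^2,$$
$$F(x)=F_{s,N}(x)=\sum_{m\in\mathbb Z}f_s(N(x-m))=\frac1N\sum_{k\in\mathbb Z}\widehat f_s(k/N)e(kx).$$
We work with the smoothed pair correlation function
$$R^\ast(s,N,\alpha)=\frac1N\sum_{d\ne0}r_N(d)F(d\alpha)=\frac1s\int_0^sR(t,N,\alpha)\,dt.$$

The first lemma is the ergodic argument underlying [10, 12].

**Lemma 1.** *Let $Z\subseteq\mathbb R/\mathbb Z$ be measurable. If $\alpha\in Z$ always implies $2\alpha\in Z$, or if $2\alpha\in Z$ always implies $\alpha\in Z$, then $\lambda(Z)\in\{0,1\}$.*

*Proof.* The set $Z$ and its preimage under doubling have the same measure, and one contains the other. So they agree up to a null set, and the doubling map is ergodic. ∎

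**Lemma 2.** *Let $N_j\to\infty$ be non-decreasing integers with $N_{j+1}/N_j\to1$. Then $\alpha$ is Poissonian if and only if $R^\ast(s,N_j,\alpha)\to s$ for all rational $s>0$.*

*Proof.* Necessity follows from dominated convergence. Conversely, the condition gives $\int_s^{s'}R(t,N_j,\alpha)\,dt\to s'^2-s^2$ for rational $0<s<s'$. Since $R$ is monotone in $t$, we get $R(s,N_j,\alpha)\to2s$ for all $s\ge0$. For $N_j\le N\le N_{j+1}$ we have
$$N_jR\Big(\frac{sN_j}{N_{j+1}},N_j,\alpha\Big)\le NR(s,N,\alpha)\le N_{j+1}R\Big(\frac{sN_{j+1}}{N_j},N_{j+1},\alpha\Big),\tag{2}$$
and the claim follows. ∎

For positive integers $d,d'$ put $b=\gcd(d,d')$ and $h=\max\{d,d'\}/b$. Unfolding gives
$$\int_0^1F(d\alpha)F(d'\alpha)\,d\alpha=\sum_{m=1}^d\sum_{m'\in\mathbb Z}\phi\Big(\frac md-\frac{m'}{d'}\Big),\tag{3}$$
where $\phi(x)=\int_{\mathbb R}f_s(Ndy)f_s(Nd'(y+x))\,dy$. Let $J_0$ be the contribution to (3) of the pairs with $m/d=m'/d'$, and let $J_1$ be the contribution of all other pairs.

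**Lemma 3.** *Only pairs with $|md'-m'd|\le s(d+d')/N$ contribute to (3). Furthermore,*
$$0\le J_0\le\frac s{Nh},\qquad 0\le\frac{s^2}{N^2}-J_1\le\min\Big\{\frac{s^2}{N^2},\frac{2s}{Nh}\Big\}.$$

*Proof.* The first assertion follows from the support of $f_s$. The function $\phi$ is non-negative, even, and non-increasing on $[0,\infty)$, being the convolution of two such functions. It satisfies $b\phi(0)\le s/(Nh)$ and $\int\phi=s^2/(N^2dd')$.

The argument of $\phi$ in (3) runs through the multiples of $b/(dd')$, and takes each value $b$ times. Hence $J_0=b\phi(0)$ and $J_1=2b\sum_{n\ge1}\phi(nb/(dd'))$. Comparing this sum with an integral gives $s^2/N^2-2b\phi(0)\le J_1\le s^2/N^2$. Since also $J_1\ge0$, the lemma follows. ∎

### 2.2. The heuristic behind the proofs

Lemma 1 cannot be applied to $\mathcal P$ directly. Being Poissonian is a two-sided condition, whereas doubling only yields inequalities. There are two such inequalities, and they point in opposite directions. A pair of points which is close for $\alpha$ is also close for $2\alpha$. A Weyl sum which is large at a multiple of $2\alpha$ is also large at a multiple of $\alpha$. Thus an excess of close pairs survives doubling, and an excess of large Weyl sums survives halving. At the new point, however, the excess might be cancelled by a deficit of a different origin.

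To exclude such cancellation, we split $R^\ast$ into a part which converges to $s$ almost everywhere, and a non-negative part which obeys one of the two inequalities. We then never need to decide whether the second part tends to zero. The splitting must achieve two things at once: the first part must have summable deviation probabilities, and it must account for the entire mean.

In Theorem 1 these requirements are only just compatible. Summability forces us to put all Weyl sums larger than $NL^{-1/2-\varepsilon}$ into the second part. So we must show that these sums carry a vanishing share of the $L^2$ norm. A sampling argument does this down to size about $NL^{-1/2-c/2}$, which suffices for every $c>0$.

### 2.3. A useful decomposition, and organisation of the paper

From here until the end of Section 5 we assume the hypotheses of Theorem 1. We may suppose that $C\ge1$ and $c\le1/2$. Put
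$$X=NL^C,\qquad Y=\lceil XL^2\rceil,\qquad K=L^{1+c/2},$$
$$S(\beta)=\sum_{a\in A_N}e(a\beta),\qquad G(\beta)=\frac{|S(\beta)|^2}N,$$
$$\Omega=\{\beta\in\mathbb R/\mathbb Z:\ G(\beta)>N/K\},\qquad\sigma=\int_\Omega G.$$
Let $\Phi$ be the Fejér kernel with Fourier coefficients $\max\{1-|d|/Y,0\}$, and define
$$G_1=(G\mathbf 1_\Omega)*\Phi\ge0,\qquad G_2(\beta)=G(\beta)-G_1(\beta)=\sum_{|d|\le Y}u(d)e(d\beta).$$
The function $u$ is real and even, with $u(0)=1-\sigma$ and $|u|\le2$.

We have $G_2=(G-G*\Phi)+(G\mathbf 1_{\Omega^c})*\Phi$. Since $\int G=1$ and $G\le N$, the two summands have squared $L^2$ norms at most $N(X/Y)^2$ and $N/K$, respectively. Therefore
$$\sum_du(d)^2\le4N/K.\tag{4}$$

Now set
$$T(s,N,\alpha)=\frac1N\sum_{k\ne0}\widehat f_s(k/N)G_1(k\alpha),\qquad W(s,N,\alpha)=\sum_{d=1}^Yu(d)\Big(F(d\alpha)-\frac sN\Big).$$
The Fourier expansion of $F$ gives
$$1+R^\ast=\frac1N\sum_k\widehat f_s(k/N)G(k\alpha)=s+T+u(0)\Big(1-\frac sN\Big)+2W,$$
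and so
$$R^\ast=s+T+2W+O(\sigma+1/N).\tag{5}$$

In Section 3 we show that $\sigma\to0$, and in Section 4 we bound $W$. Theorem 1 is deduced in Section 5. Theorems 2 and 3 are proved in Sections 6 and 7.

## 3. Analysing the contribution of the large Weyl sums

The next proof adapts the sampling argument of Croot and Sisask [11]. Our sample is too small to approximate $S$ on $\Omega$, so it does not produce almost-periods. It does correlate weakly with $S$, and (1) is strong enough to exploit this.

**Lemma 4.** *We have $\sigma\ll L^{-c/2}\log L$.*

*Proof.* Let $k=\lfloor cL/(3C\log L)\rfloor$, so that $k\le K$. We may assume that $k\sigma\ge16$. For $x\in\mathbb Z$ put
$$g(x)=\int_\Omega e(x\beta)\overline{S(\beta)}\,d\beta.$$
This is real, because $\Omega=-\Omega$. By the definition of $\sigma$ and by Parseval's identity,
$$\sum_{a\in A_N}g(a)=N\sigma,\qquad\sum_{x\in\mathbb Z}g(x)^2=N\sigma.$$

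For $\mathbf b\in A_N^k$ write $S_{\mathbf b}(\beta)=\sum_{i\le k}e(b_i\beta)$. Call $\mathbf b$ *good* if
$$\int_\Omega S_{\mathbf b}\overline S\ge\frac{k\sigma}2\qquad\text{and}\qquad\int_\Omega|S_{\mathbf b}|^2\le\frac{8kK\sigma}N.\tag{6}$$
Choose $\mathbf b\in A_N^k$ uniformly at random. The first integral equals $\sum_ig(b_i)$, which has mean $k\sigma$ and variance at most $k\sigma$. By Chebyshev's inequality, the first condition fails with probability at most $1/4$.

Next, $\mathbb E|S_{\mathbf b}|^2\le k+k^2G/N$ and $\lambda(\Omega)\le K\sigma/N$. So the second integral has mean at most $2kK\sigma/N$, and the second condition also fails with probability at most $1/4$. Hence there are at least $N^k/2$ good tuples.

The integer points of $[1,X]^k$ are covered by at most $kX^{k-1}$ lines in the direction $\mathbf 1=(1,\dots,1)$. Thus there are a good tuple $\mathbf b$ and a set $\Lambda\subseteq\mathbb Z$ such that $\mathbf b+t\mathbf 1$ is good for all $t\in\Lambda$, and
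$$\#\Lambda\ge\frac{N^k}{2kX^{k-1}}\ge\frac{NL^{-Ck}}{2k}\ge N^{1-c/2}.$$

We sum the first inequality in (6) over these tuples, using $S_{\mathbf b+t\mathbf 1}(\beta)=e(t\beta)S_{\mathbf b}(\beta)$. The Cauchy–Schwarz inequality then gives
$$\Big(\frac{k\sigma\,\#\Lambda}2\Big)^2\le\int_\Omega|S_{\mathbf b}|^2\cdot\int_0^1\Big|\overline{S(\beta)}\sum_{t\in\Lambda}e(t\beta)\Big|^2d\beta\le\frac{8kK\sigma}N\sum_{t,t'\in\Lambda}r_N(t-t').$$
By (1), the last sum is at most
$$(\#\Lambda)^2NL^{-c}+\#\Lambda\cdot N^{2-c}\le2(\#\Lambda)^2NL^{-c}.$$
It follows that $\sigma\le64KL^{-c}/k\ll L^{-c/2}\log L$. ∎

## 4. Analysing the contribution of the small Weyl sums

A direct variance estimate for $W$ loses logarithmic factors, which we cannot afford. The loss comes from fractions $m/d$ which are far from being reduced. In the spirit of [7], we remove these by a first moment estimate.

**Lemma 5.** *For all $s,\varepsilon>0$ we have*
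$$\lambda\{\alpha\in[0,1]:\ |W(s,N,\alpha)|>\varepsilon\}\ll_\varepsilon L^{-1-c/4}.$$

*Proof.* Let $\tau$ be the divisor function, and put
$$H=L^{2C+7},\qquad\mathcal D=\{1\le d\le Y:\ \tau(d)\le L^{C+5}\},$$
$$F_d(\alpha)=\sum_{\substack{m\in\mathbb Z\\ \gcd(m,d)\le H}}f_s(N(d\alpha-m)),\qquad W'=\sum_{d\in\mathcal D}u(d)\Big(F_d-\frac sN\Big).$$

(i) We first compare $W$ with $W'$. We have $0\le F_d(\alpha)\le F(d\alpha)$ and $\int_0^1F_d=(1-\delta_d)s/N$, where $\delta_d$ is the proportion of residues $m$ mod $d$ with $\gcd(m,d)>H$. These proportions satisfy
$$\sum_{d\le Y}\delta_d\le\sum_{d\le Y}\sum_{\substack{q\mid d\\q>H}}\frac1q\ll\frac YH.\tag{7}$$
Moreover, $\sum_{d\le Y}\tau(d)\ll YL$, so only $O(NL^{-2})$ integers $d\le Y$ lie outside $\mathcal D$. Each of them contributes a term of $L^1$ norm $O(1/N)$ to $W$. Consequently
$$\|W-W'\|_1\ll L^{-2}+\frac Y{NH}\ll L^{-2}.\tag{8}$$

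(ii) Let $d,d'\in\mathcal D$, and let $b,h$ be as in Lemma 3. The integral $\int_0^1F_dF_{d'}$ arises from (3) by deleting the pairs for which $\gcd(m,d)>H$ or $\gcd(m',d')>H$.

For a deleted pair, $md'-m'd$ is divisible by an integer larger than $H$, and $H>2sY/N$. By the first assertion of Lemma 3, the deletion therefore leaves $J_1$ unchanged. On the other hand, if $m/d=m'/d'$, then $d/b$ divides $m$ and $d'/b$ divides $m'$. So all of $J_0$ is deleted when $h>H$. Lemma 3 now yields
$$\Big|\int_0^1F_dF_{d'}-\frac{s^2}{N^2}\Big|\ll\kappa(d,d'):=\begin{cases}1/(Nh)&\text{if }h\le H,\\ \min\{N^{-2},1/(Nh)\}&\text{if }h>H.\end{cases}$$
Note also that
$$\int_0^1\Big(F_d-\frac sN\Big)\Big(F_{d'}-\frac sN\Big)=\int_0^1F_dF_{d'}-\frac{s^2}{N^2}+\frac{s^2}{N^2}(\delta_d+\delta_{d'}).$$
Using (7), the symmetry of $\kappa$, and $2|u(d)u(d')|\le u(d)^2+u(d')^2$, we obtain
$$\|W'\|_2^2\ll\sum_{d\in\mathcal D}u(d)^2\sum_{d'\le Y}\kappa(d,d')+\frac{Y^2}{N^2H}.\tag{9}$$
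The last term is $O(L^{-3})$.

(iii) Fix $d\in\mathcal D$, and let $\tau_H(d)$ be the number of its divisors up to $H$. Write $d=vb$ and $d'=v'b$, so that $h=\max\{v,v'\}$. We split the inner sum in (9) into three parts.

- The terms with $h\le H$ contribute at most
$$\tau_H(d)\sum_{v'\le H}\frac1{Nv'}\ll\frac{\tau_H(d)\log L}N.$$
- The terms with $h>H$ and $b\le H$ contribute at most
$$\tau_H(d)\sum_{v'\le Y}\min\Big\{\frac1{N^2},\frac1{Nv'}\Big\}\ll\frac{\tau_H(d)\log L}N.$$
- The terms with $h>H$ and $b>H$ contribute at most $\tau(d)Y/(HN^2)\ll1/N$.

The number $\omega(d)$ of distinct prime factors of $d$ is $O(\log L)$, since $2^{\omega(d)}\le\tau(d)$. For fixed $0<\rho<1$, Rankin's trick gives
$$\tau_H(d)\le H^\rho\prod_{p\mid d}(1-p^{-\rho})^{-1}\le H^\rho\exp\big(O_\rho(\omega(d)^{1-\rho})\big).$$
Taking $\rho$ small, we get $\tau_H(d)\ll L^{c/8}$. So the inner sum in (9) is $O(L^{c/4}/N)$. By (4),
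$$\|W'\|_2^2\ll L^{c/4}/K+L^{-3}\ll L^{-1-c/4}.$$
The lemma follows from this estimate and (8), by Markov's inequality. ∎

## 5. Proof of Theorem 1

Let $N_j=\lfloor\exp(j^{1/(1+c/8)})\rfloor$. Then $N_{j+1}/N_j\to1$ and $\sum_j(\log N_j)^{-1-c/4}<\infty$. By (5), Lemmas 4 and 5, and the Borel–Cantelli lemma, almost every $\alpha$ satisfies
$$R^\ast(s,N_j,\alpha)=s+T(s,N_j,\alpha)+o(1)$$
for all rational $s>0$. By Lemma 2, the set $\mathcal P$ therefore agrees up to a null set with
$$Z=\{\alpha:\ T(s,N_j,\alpha)\to0\text{ for all rational }s>0\}.$$

The functions $G_1$ and $\widehat f_s$ are non-negative, $G_1$ does not depend on $s$, and $\widehat f_s(\xi)=2\widehat f_{s/2}(2\xi)$. Hence
$$0\le T(s,N,2\alpha)=\frac2N\sum_{k\ne0}\widehat f_{s/2}(2k/N)G_1(2k\alpha)\le2T(s/2,N,\alpha).$$
So $\alpha\in Z$ implies $2\alpha\in Z$, and Lemma 1 completes the proof. ∎

## 6. Proof of Theorem 2

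Here we decompose the differences rather than the Weyl sums. We use two known results.

- *The Balog–Szemerédi–Gowers theorem* [16, Theorem 2.29]. Let $A$ be a set of $N$ integers. If some $\delta N^2$ pairs in $A^2$ produce at most $MN$ distinct differences, then there are $B,B'\subseteq A$ with $\#B,\#B'\gg_\delta N$ and $\#(B-B')\ll_\delta M^3N$.
- *The GCD sum estimate of Aistleitner, Berkes and Seip* [1]. If a real function $w$ is supported on at most $M\ge3$ positive integers, then
$$\sum_{d,d'}w(d)w(d')\frac{\gcd(d,d')}{\sqrt{dd'}}\le\exp\big(O(\sqrt{\log M\log\log M})\big)\sum_dw(d)^2.$$

Put $\theta=\exp(-L^{3/5})$, and call $d$ *popular* if $r_N(d)>\theta N$. There are at most $N/\theta$ popular differences, including $0$. Let $\pi_N$ be the proportion of pairs in $A_N^2$ whose difference is popular.

We claim that $\pi_N\to0$. If $\pi_N\ge\delta$, then the first result and Ruzsa's triangle inequality give a set $B\subseteq A_N$ with $\#B\gg_\delta N$ and
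$$\#(B-B)\le\frac{\#(B-B')^2}{\#B'}\ll_\delta\theta^{-6}N.$$
For large $N$ this contradicts the hypothesis, which proves the claim.

Write $R^\ast=R_1+R_2$, where $R_1$ is the contribution of the non-zero popular differences. The mean of $R_2$ is $s(1-\pi_N)$. By Lemma 3, the covariance of $F(d\alpha)$ and $F(d'\alpha)$ is $O(\gcd(d,d')/(N\sqrt{dd'}))$ for $d,d'\ge1$. The sum of $r_N(d)^2$ over the unpopular $d$ is at most $\theta N^3$. So the GCD sum estimate gives
$$\operatorname{Var}(R_2)\ll\theta\exp\big(O(\sqrt{L\log L})\big)\ll L^{-4}.$$

Take $N_j=\lfloor e^{\sqrt j}\rfloor$. By Chebyshev's inequality and the Borel–Cantelli lemma, almost every $\alpha$ satisfies $R_2(s,N_j,\alpha)\to s$ for all rational $s>0$. By Lemma 2, the set $\mathcal P$ agrees up to a null set with
$$Z=\{\alpha:\ R_1(s,N_j,\alpha)\to0\text{ for all rational }s>0\}.$$
Since $F_{s,N}(x)\le F_{2s,N}(2x)$, we have $0\le R_1(s,N,\alpha)\le R_1(2s,N,2\alpha)$. So $2\alpha\in Z$ implies $\alpha\in Z$, and Lemma 1 applies. ∎

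## 7. Proof of Theorem 3

The sequence will be a concatenation of finite sets, called *packets*, which are translated by independent random amounts. Pairs from different packets will behave in a Poissonian way for every $\alpha$. Pairs within a packet will create an excess precisely when $\alpha\notin P$.

### 7.1. A fourth moment bound

**Lemma 6.** *Let $N>2s$ points on $\mathbb R/\mathbb Z$ be divided into groups of size at most $n^\ast$. Assume that no closed arc of length $2s/N$ contains more than $b$ points of one group. Rotate the groups independently and uniformly. Let $U$ be the number of ordered pairs of points from different groups at distance at most $s/N$. Then*
$$\mathbb EU=2sN+O(n^\ast),\qquad\mathbb E(U-\mathbb EU)^4\ll_b(n^\ast N)^2.$$

*Proof.* Let $n_t$ be the size of group $t$. Write $U=2\sum_{t<v}\xi_{tv}$, where $\xi_{tv}$ counts the close pairs between groups $t$ and $v$. Then $0\le\xi_{tv}\le bn^\ast$, and $\mu_{tv}:=\mathbb E\xi_{tv}=2sn_tn_v/N$. This gives the formula for the mean. It also gives $\sum_v\mu_{tv}\le2sn^\ast$ and $\sum_{t,v}\mu_{tv}\le2sN$.

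Expand the fourth moment, and regard each term as a multigraph with four edges. The variables $\xi_{tv}$ along the edges of a forest are independent, and a term vanishes if some vertex has degree one. Each remaining multigraph is either a union of two disjoint double edges, or connected.

The first kind contributes $\ll(\sum\mathbb E\xi_{tv}^2)^2\ll_b(n^\ast N)^2$. For a connected multigraph on $p$ vertices, choose a spanning tree and bound each of the other $5-p$ factors by $bn^\ast$. Since $\mathbb E|\xi_{tv}-\mu_{tv}|\le2\mu_{tv}$, these terms contribute
$$\ll_b(n^\ast)^{5-p}\cdot N(n^\ast)^{p-2}\le(n^\ast N)^2.\qquad∎$$

### 7.2. Construction of the sequence

Let $Q=(0,\infty)\setminus P$, so that $mQ\subseteq Q$ for all integers $m\ge1$. If $Q$ is empty, then $a_n=n^2$ works, by [15] and Weyl's theorem. Otherwise choose non-empty compact sets $Q_1\subseteq Q_2\subseteq\dots\subseteq Q$ which exhaust $Q$ up to a null set.

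For $\delta_i>0$ let $D_i$ be the closed $\delta_i$-neighbourhood of $\{1/x:x\in Q_i\}$, and put
$$V_i=\{\alpha\in[1/i,i]:\ \|\alpha y\|\le2i\delta_i\text{ for some }y\in D_i\}.$$
By compactness, $V_i$ decreases to a subset of $\bigcup_{m\ge1}mQ_i\subseteq Q$ as $\delta_i\to0$. So we can fix $\delta_i\le2^{-i}$ such that $\min D_i>\delta_i$ and $\lambda(V_i\setminus Q)\le2^{-i}$. Then
$$\text{almost every }\alpha\in P\text{ lies in only finitely many }V_i.\tag{10}$$

Choose powers of two $K_i$ with
$$K_i\ge4^i,\qquad K_i\delta_i>i^2,\qquad K_i^{1/2}\ge4i^2\lambda(D_i).$$
Choose disjoint sets of integers $I_i$ with $\#I_i=\lceil K_i^{3/2}\rceil$, such that $2^j\ge4K_i$ for all $j\in I_i$.

The first packet is the single term $a_1$. For $j\ge0$, block $j$ consists of the terms with $2^j<n\le2^{j+1}$. If $j$ belongs to no $I_i$, then this block consists of $2^j$ packets of one point each. If $j\in I_i$, put
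$$M_j=2^{j-1}/K_i,\qquad\eta_j=\delta_i/M_j>2i^22^{-j},$$
and pick $y_j\in D_i$ uniformly at random. Block $j$ then consists of $K_i$ packets, each of which is a translate of
$$\{\ell\eta_j:\ 0\le\ell<M_j\}\cup\{y_j+\ell\eta_j:\ 0\le\ell<M_j\}.\tag{11}$$

The $t$-th packet is translated by a number $z_t$ which is uniform in $[2T_t,3T_t]$. Here the numbers $T_t\ge2^t$ grow so quickly that the packets always appear in increasing order. All random choices are independent.

By Fubini's theorem, it suffices to show that for almost every fixed $\alpha$ the assertions of the theorem hold almost surely.

### 7.3. Pairs from different packets

Fix $\alpha,s>0$ and condition on the $y_j$. The density of $z_t\alpha$ mod $1$ is $1+O(1/(\alpha T_t))$. So the joint law of these variables is absolutely continuous with respect to the law of independent uniform rotations. In proving almost sure statements we may therefore assume that they are exactly uniform.

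Suppose that $i\ge\max\{\alpha,1/\alpha,s\}$, $j\in I_i$ and $N\ge2^j$. After multiplication by $\alpha$, each of the two progressions in (11) has length at most $i\delta_i\le1/2$, and its step is
$$\alpha\eta_j>2s/N.\tag{12}$$
Only finitely many packets of the form (11) are not covered by this observation. Thus Lemma 6 applies to the first $N$ terms, with $b=O_{\alpha,s}(1)$.

Let $k_j$ be the number of packets in block $j$. Then $\sum_jk_j^{-2}<\infty$, because $\sum_iK_i^{-1/2}<\infty$. For $2^j<N\le2^{j+1}$ we may take $n^\ast=\max_{j'\le j}2^{j'}/k_{j'}$, so that
$$(n^\ast/N)^2\le\sum_{j'\le j}4^{j'-j}k_{j'}^{-2}.$$
The right-hand side is summable over $j$. By Lemma 6 and the Borel–Cantelli lemma, $U/N\to2s$ almost surely along $N=\lfloor\rho^l\rfloor$, $l\to\infty$, for all rational $\rho>1$ and $s>0$. Sandwiching as in (2) and letting $\rho\to1$, we find that almost surely
$$U/N\to2s\qquad\text{for all }s>0.\tag{13}$$

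For each integer $k\ne0$, the sum $\sum_{n\le N}e(ka_n\alpha)$ is a sum of independent centred variables, one for each packet. Its fourth moment is $O((n^\ast N)^2)$. So the same argument shows that $(a_n\alpha)_n$ is almost surely equidistributed.

### 7.4. Pairs from the same packet

Let $i$ be large and $j\in I_i$. By (12), a close pair within a packet of block $j$ must use both progressions in (11). This forces $\|\alpha y_j\|\le\alpha\delta_i+s/N\le2i\delta_i$, and hence $\alpha\in V_i$. By (10), for almost every $\alpha\in P$ only finitely many packets ever contain a close pair. By (13), such an $\alpha$ is almost surely Poissonian.

Finally let $\alpha\in\bigcup_iQ_i$, and let $i$ be so large that $\alpha\in Q_i\cap[1/i,i]$. Call $j\in I_i$ *resonant* if
$$|y_j-1/\alpha-\ell\eta_j|\le2^{-j-1}/\alpha\qquad\text{for some integer }0\le\ell<M_j/2.$$
These conditions on $y_j$ define disjoint intervals inside $D_i$, of total length $1/(4\alpha K_i)$. So the probability that $I_i$ contains no resonant index is at most
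$$\exp\Big(-\frac{K_i^{1/2}}{4i\lambda(D_i)}\Big)\le e^{-i}.$$
Hence there are almost surely infinitely many resonant $j$.

For a resonant $j$ put $N=2^{j+1}$. In each packet of block $j$, and for each $0\le\ell'<M_j/2$, the elements corresponding to $y_j+\ell'\eta_j$ and $(\ell+\ell')\eta_j$ give points at distance at most $1/N$ mod $1$. This produces $K_iM_j=N/4$ ordered close pairs which are not counted by $U$. Together with (13) we obtain
$$\limsup_{N\to\infty}R(1,N,\alpha)\ge2+\frac14,$$
so $\alpha$ is almost surely not Poissonian. This proves Theorem 3. ∎
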